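# A short proof of the crystal base theorem for parabolic Verma modules over quantum orthosymplectic superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jang, Kwon and Uruno proved that a parabolic Verma module over a quantum orthosymplectic superalgebra, induced from a polynomial representation of $\mathfrak{gl}(m|n)$, has a unique crystal base. It is given by normalized PBW monomials, and its crystal is connected. We give a short proof of the whole theorem. The monomials are orthonormal at $q=0$ for a contravariant form. The Kashiwara operators are then integer matrices that do not increase length, so they send monomials to signed monomials or to zero.

## 1. Introduction

Let $\mathfrak g$ be an orthosymplectic Lie superalgebra $\mathfrak b_{m|n}$, $\mathfrak c_{m|n}$ or $\mathfrak d_{m|n}$, where $m\ge2$ and $n\ge1$, with Levi subalgebra $\mathfrak l=\mathfrak{gl}(m|n)$. Benkart, Kang and Kashiwara [BKK] constructed crystal bases of the irreducible polynomial modules $V(\lambda)$ of quantum $\mathfrak l$. Jang, Kwon and Uruno [JKU] did so for the induced modules $P(\lambda)$; this is Theorem 1 below. Their sequel [JKU2] builds on that theorem, and I know of no other proof of it.

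The proof in [JKU] rests on four pieces of work:

1. tables of the $q$-commutators of all root vectors of the nilradical and of the adjoint action on them, obtained with a quantum shuffle algebra;
2. a reduction to blocks of three root vectors, some of which are handled by the compatibility of PBW and crystal bases in types $B_2$ and $C_2$;
3. an appendix that treats the other blocks by finding all singular vectors and following the orders of their coefficients through several inductions;
4. a semisimplicity theorem, proved by specializing to $q=1$.

**What is new.** We prove the same theorem, for the same lattice and basis, without any of these. Existence follows from one recursion for inner products (Lemma 6) and a general criterion (Proposition 2), and it requires no computation of a Kashiwara operator of $\mathfrak l$. Connectedness requires just one (Lemma 11). We quote only the structure theory of the quantum group and the $\mathfrak{gl}(m|n)$ theory of [BKK], both of which [JKU] also uses. The commutator tables and case-by-case operator formulas obtained along the way in [JKU] are not needed, and we do not rederive them.

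**Credit.** Combining a positive form with integrality is an idea of Kashiwara and Lusztig [K, L]; see especially [KKMMNN, §2.6]. Polarizations for superalgebras appear in [BKK, §2], and Lemma 8 is essentially [BKK, Lemma 2.7]. Orthogonality of PBW bases is known in general [Y, CHW]; we give a short direct proof for our monomials. The use of column insertion and of the splitting off of the roots $(1,j)$ in §6 follows [JKU].

## 2. Setting and statement

### The algebra

Let $\Bbbk=\mathbb Q(q)$, and let $A$ be the subring of functions regular at $q=0$. For scalars or vectors, $x\sim y$ means $x\in(1+qA)y$. Put
$$[s]_z=\frac{z^s-z^{-s}}{z-z^{-1}},\qquad [2]=q+q^{-1},\qquad \{s\}=\frac{(-q)^s-q^{-s}}{-q-q^{-1}},$$
with factorials defined as usual. For $s\ge1$ and $z$ a positive power of $q$, we have $[s]_z\sim z^{1-s}$ and $\{s\}\sim q^{1-s}$.

Weights are sums $\mu=\sum_{a=1}^{m+n}\mu_a\delta_a$ with $\mu_a\in\mathbb Z$. The simple roots are $\alpha_i=\delta_i-\delta_{i+1}$ for $1\le i<m+n$, together with $\alpha_0$:

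| type | $\alpha_0$ | $r$ | $q_0$ |
|---|---|---|---|
| $\mathfrak b$ | $-\delta_1$ | $2$ | $q$ |
| $\mathfrak c$ | $-2\delta_1$ | $1$ | $q^2$ |
| $\mathfrak d$ | $-\delta_1-\delta_2$ | $1$ | $q$ |

Put $v=q^r$, and $q_i=v$ for $i\ge1$. Let $t_a=v$ for $a\le m$ and $t_a=-v^{-1}$ for $a>m$, so that always $t_a-t_a^{-1}=v-v^{-1}$. Put $\mathbf q(\mu,\nu)=\prod_at_a^{\mu_a\nu_a}$.

As in [JKU], the algebra $U$ is generated by $e_i,f_i,k_\mu$, with $k_i=k_{\alpha_i}$. The map $\mu\mapsto k_\mu$ is a group homomorphism, and
$$k_\mu e_ik_\mu^{-1}=\mathbf q(\mu,\alpha_i)e_i,\quad k_\mu f_ik_\mu^{-1}=\mathbf q(\mu,\alpha_i)^{-1}f_i,\quad e_if_j-f_je_i=\delta_{ij}\frac{k_i-k_i^{-1}}{q_i-q_i^{-1}}.$$
One also imposes Yamane's Serre-type relations. The only one we use explicitly is $f_if_j=f_jf_i$ for $|i-j|\ge2$ in type $\mathfrak b$. The coproduct is
$$\Delta k_\mu=k_\mu\otimes k_\mu,\qquad \Delta e_i=1\otimes e_i+e_i\otimes k_i^{-1},\qquad \Delta f_i=f_i\otimes1+k_i\otimes f_i .$$
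A vector has weight $\mu$ if each $k_\nu$ acts on it by $\mathbf q(\mu,\nu)$.

Let $U^+,U^0,U^-$ be generated by the $e_i$, the $k_\mu$ and the $f_i$ respectively. Omitting $e_0,f_0$ gives the subalgebras $U_{\mathfrak l}$ and $U_{\mathfrak l}^-$. For a partition $\lambda$ with $\lambda_{m+1}\le n$, let $V(\lambda)$ be the corresponding irreducible polynomial $U_{\mathfrak l}$-module, with highest weight vector $v_\lambda$. Let $e_0$ act on it by zero, and let $P(\lambda)$ be the induced $U$-module.

### Quoted results

From [Y] and [CHW, §§2, 5] we use the following.

**(S1) Triangular decomposition.** $U\cong U^-\otimes U^0\otimes U^+$. Hence $P(\lambda)=U^-\otimes_{U_{\mathfrak l}^-}V(\lambda)$.

**(S2) The bilinear form.** Give $U^-\otimes U^-$ the product $(a\otimes b)(c\otimes d)=\mathbf q(\operatorname{wt}b,\operatorname{wt}c)^{-1}ac\otimes bd$. There is an algebra map $\rho:U^-\to U^-\otimes U^-$ with $\rho(f_i)=f_i\otimes1+1\otimes f_i$. For any $\theta_i\in\Bbbk^\times$ there is a nondegenerate symmetric form on $U^-$, with orthogonal weight spaces, such that
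$$(1,1)=1,\qquad (f_i,f_i)=\theta_i,\qquad (x,yz)=(\rho(x),y\otimes z).$$
Changing the $\theta_i$ only rescales the form on each weight space.

**(S3) PBW theorem.** Let $\Phi$ consist of the pairs $(i,j)$ with $1\le i<j\le m+n$, and the pairs $(i,i)$ for all $i$ in type $\mathfrak b$, for $i\le m$ in type $\mathfrak c$, and for $i>m$ in type $\mathfrak d$. Identify $(i,j)$ with the weight $\delta_i+\delta_j$, except that $(i,i)$ is $\delta_i$ in type $\mathfrak b$. Let
$$\mathcal M=\{\mathbf c\in\mathbb Z_{\ge0}^{\Phi}: c_{ij}\le1\text{ whenever }i\le m<j\}.$$
Then $U^-$ is a free right $U_{\mathfrak l}^-$-module with a basis of weight vectors indexed by $\mathcal M$, of weights $\sum_\beta c_\beta\beta$.

From [BKK] we use the following, for $\mathfrak{gl}(m|n)$ and $\mathfrak{gl}(m-1|n)$. Crystal bases are defined below.

**(G1)** Tensor products of the $V(\nu)$ are direct sums of such modules. Each $V(\nu)$ has a crystal base $(L(\nu),B(\nu))$ containing $v_\nu$. Its crystal is connected and consists of the semistandard tableaux of shape $\nu$. In these, rows and columns weakly increase, letters $\le m$ do not repeat in a column, and letters $>m$ do not repeat in a row. [BKK, §§4–5]

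**(G2)** For modules whose weights have nonnegative coordinates, the tensor product of crystal bases is a crystal base. Its crystal is determined by those of the factors through the tensor product rule. [BKK, Proposition 2.8]

**(G3)** Regard words as elements of tensor powers of $B((1))$. Column insertion of the letters, from left to right, maps each component isomorphically onto some $B(\nu)$. Here a letter $a$ bumps the topmost entry that is $\ge a$ if $a\le m$, or $>a$ if $a>m$, and that entry is inserted into the next column. If there is no such entry, $a$ goes to the bottom of the column. [BKK, §4.5]

These sources use super signs. For the standard passage to the present conventions, which multiplies the generators by sign operators, see [KO, §4] and [JKU, §2.2].

### Crystal bases

Let $i\ne0,m$, and let $u$ have weight $\mu$ with $e_iu=0$. Put $l=\mu_i-\mu_{i+1}$. For $0\le s\le l$ set
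$$u^{[s]}=\frac{f_i^su}{[s]_v!}\quad(i<m),\qquad u^{[s]}=v^{s(l-s)}\frac{f_i^su}{[s]_v!}\quad(i>m).$$
The Kashiwara operators are $\tilde f_iu^{[s]}=u^{[s+1]}$ and $\tilde e_iu^{[s]}=u^{[s-1]}$, where $u^{[-1]}=u^{[l+1]}=0$. For $i=m$ they are $\tilde f_m=f_m$ and $\tilde e_m=v^{-1}k_me_m$.

Write $f_i\otimes e_i'(x)$ and $\partial_i(x)\otimes f_i$ for the components of $\rho(x)$ in $f_i\otimes U^-$ and $U^-\otimes f_i$. Then $e_i'(f_j)=\partial_i(f_j)=\delta_{ij}$, and
$$e_i'(xy)=e_i'(x)y+\mathbf q(\alpha_i,\operatorname{wt}x)\,xe_i'(y),\qquad \partial_i(xy)=\mathbf q(\alpha_i,\operatorname{wt}y)\,\partial_i(x)y+x\partial_i(y).$$
The map $e_0'$ is right $U_{\mathfrak l}^-$-linear, so it acts on $P(\lambda)$. As in [K], put $f_0^{(s)}=f_0^s/[s]_{q_0}!$ and $f_0^{(-1)}=0$. For $e_0'u=0$, define $\tilde f_0(f_0^{(s)}u)=f_0^{(s+1)}u$ and $\tilde e_0(f_0^{(s)}u)=f_0^{(s-1)}u$.

A *crystal lattice* is a weight-graded $A$-lattice $L$ stable under the Kashiwara operators. A *crystal base* $(L,B)$ has in addition a signed basis $B$ of $L/qL$, consisting of weight vectors, such that the operators preserve $B\cup\{0\}$ and
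$$\tilde f_ib=\pm b'\iff\tilde e_ib'=\pm b\qquad(b,b'\in B).$$
Its *crystal* is the coloured graph $B/\{\pm1\}$. For $U_{\mathfrak l}$-modules one uses only $i\ge1$.

### The monomials

The adjoint action of $U_{\mathfrak l}$ on $U$ is
$$k_\mu\cdot x=k_\mu xk_\mu^{-1},\qquad e_i\cdot x=(e_ix-xe_i)k_i,\qquad f_i\cdot x=f_ix-k_ixk_i^{-1}f_i .$$
As in any Hopf algebra,
$$a\cdot(xy)=\sum(a_{(1)}\cdot x)(a_{(2)}\cdot y),\qquad ax=\sum(a_{(1)}\cdot x)\,a_{(2)}.\tag{1}$$

Order $\Phi$ componentwise: $(h,l)\le(i,j)$ if $h\le i$ and $l\le j$. The least element $\beta_0=-\alpha_0$ is $(1,1)$ in types $\mathfrak b,\mathfrak c$ and $(1,2)$ in type $\mathfrak d$. Put $F_{\beta_0}=f_0$, and define the other $F_\beta$, $\beta\in\Phi$, as follows.

- In type $\mathfrak b$: $F_{i+1,i+1}=f_i\cdot F_{ii}$, and $F_{ij}=(F_{jj}F_{ii}-F_{ii}F_{jj})/[2]$ for $i<j$.
- In types $\mathfrak c,\mathfrak d$: $F_{1,j+1}=f_j\cdot F_{1j}$, then $F_{i+1,j}=f_i\cdot F_{ij}$ for $i+1<j$, and $F_{i+1,i+1}=f_i\cdot F_{i,i+1}/[2]$.

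These are the root vectors of [JKU]. In type $\mathfrak b$ they use the equivalent recursion $F_{i,j+1}=f_j\cdot F_{ij}$ for $i<j$, which we check in Proposition 7.

Their normalized powers are $F_\beta^{(p)}=F_\beta^p/D_\beta(p)$, with $D_\beta(p)$ as follows. We also record $\chi_\beta=\mathbf q(\beta,\beta)^{-1}$.

| $\beta=(i,j)$ | $D_\beta(p)$ | $\chi_\beta$ |
|---|---|---|
| $i<j\le m$ | $[p]_v!$ | $v^{-2}$ |
| $i=j\le m$ | $[p]_{q_0}!$ | $q_0^{-2}$ |
| $i\le m<j$, with $p\le1$ | $1$ | $-1$ |
| $m<i<j$ | $v^{p(p-1)/2}[p]_v!$ | $v^2$ |
| $m<i=j$, type $\mathfrak b$ | $q^{p(p-1)/2}\{p\}!$ | $-q^2$ |
| $m<i=j$, type $\mathfrak d$ | $q^{p^2}[p]_{q^2}!$ | $q^4$ |

For $\mathbf c\in\mathcal M$, the *monomial* $F^{(\mathbf c)}$ is $\prod_\beta F_\beta^{(c_\beta)}$, taken in increasing order for a total order refining $\le$. The orders in [JKU] are of this kind, and Proposition 7 shows that the choice does not matter.

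**Theorem 1.** *Let*
$$\mathscr L=\sum_{\mathbf c\in\mathcal M}F^{(\mathbf c)}\otimes L(\lambda),\qquad \mathscr B=\{\pm F^{(\mathbf c)}\otimes b:\mathbf c\in\mathcal M,\ b\in B(\lambda)\}\subset\mathscr L/q\mathscr L .$$

*(a) $(\mathscr L,\mathscr B)$ is a crystal base of $P(\lambda)$. As an $\mathfrak l$-crystal it is the tensor product of the crystal of monomials with $B(\lambda)$, and $\tilde f_0$ increases $c_{\beta_0}$ by one.*

*(b) Its crystal is connected.*

*(c) It is generated from $1\otimes v_\lambda$ by the Kashiwara operators, and every crystal base of $P(\lambda)$ is a scalar multiple of it.*

## 3. A criterion

A *polarization* of a $U_{\mathfrak l}$-module is a symmetric bilinear form with orthogonal weight spaces such that
$$(f_ix,y)=(x,\,t_i^{-1}k_ie_iy)\qquad(i\ge1).\tag{2}$$
Write $\|x\|^2=(x,x)$.

Let $R=\Bbbk\cap\mathbb Z((q))$. An element of $R$ whose lowest coefficient is $\pm1$ is a unit of $R$. This includes all the nonzero quantum integers above.

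**Proposition 2.** *Let $M$ be a polarized $U_{\mathfrak l}$-module with finite-dimensional weight spaces, whose weights have nonnegative coordinates. Let $\mathbf B$ be an orthogonal basis of weight vectors with $\|b\|^2\sim1$ for all $b\in\mathbf B$. Suppose that all $e_i,f_i$ preserve $R\mathbf B$. Then $L=A\mathbf B$ and $\pm\mathbf B\bmod qL$ form a crystal base.*

*Proof.* If $x=\sum a_bb\ne0$, then $\|x\|^2=\sum a_b^2\|b\|^2$ has order $2\min_b\operatorname{ord}_q a_b$ and positive lowest coefficient. So the form is anisotropic, and
$$\|x_1\|^2+\dots+\|x_s\|^2\in A\ \Longrightarrow\ x_1,\dots,x_s\in L.\tag{3}$$
On $L/qL$ it induces a positive definite form for which $\mathbf B$ is orthonormal.

We claim that $\tilde e_i,\tilde f_i$ preserve $L$ and $R\mathbf B$, and that on $L/qL$ they are mutually adjoint and do not increase length.

*The case $i=m$.* The operators preserve $R\mathbf B$ and are adjoint by (2). Since $k_mf_m=-f_mk_m$, we have $\tilde e_m\tilde f_m+\tilde f_m\tilde e_m=(1-k_m^2)/(1-v^2)$. So for $x$ of weight $\mu$,
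$$\|\tilde f_mx\|^2+\|\tilde e_mx\|^2=\frac{1-v^{2(\mu_m+\mu_{m+1})}}{1-v^2}\,\|x\|^2 .$$
The fraction is a polynomial with constant term $0$ or $1$. The claim follows from (3).

*The case $i\ne m$.* The elements $e_i,f_i,k_i^{\pm1}$ generate $U_t(\mathfrak{sl}_2)$ with $t=t_i$, and they act locally finitely. Let $u,w\in\ker e_i$ have the same weight, and let $l$ be as in the definition of $u^{[s]}$. By (2),
$$(f_i^su,f_i^sw)=t^{l-2s+1}[s]_t[l-s+1]_t\,(f_i^{s-1}u,f_i^{s-1}w).$$
For both $t=v$ and $t=-v^{-1}$ this becomes
$$(u^{[s]},w^{[s]})=\frac{1-v^{2(l-s+1)}}{1-v^{2s}}\,(u^{[s-1]},w^{[s-1]})\sim(u,w)\qquad(1\le s\le l).\tag{4}$$

Write a weight vector as $x=\sum_su_s^{[s]}$ with $e_iu_s=0$. The summands are orthogonal by (2). If $x\in L$, then (3) and (4) put every $u_s^{[s']}$ in $L$. Hence $\tilde e_ix$ and $\tilde f_ix$ lie in $L$, and by (4) they are no longer than $x$ at $q=0$. If $y=\sum_s w_s^{[s]}\in L$ has weight $\operatorname{wt}x-\alpha_i$, then $(\tilde f_ix,y)$ and $(x,\tilde e_iy)$ are both congruent to $\sum_s(u_s,w_{s+1})$ modulo $q$.

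Now suppose $x\in R\mathbf B$, and let $s$ be largest with $u_s\ne0$. Then $e_i^sx$ is $u_s$ times a unit of $R$. So every $u_s^{[s']}$ lies in $R\mathbf B$. Subtracting $u_s^{[s]}$ and repeating shows that $\tilde e_ix,\tilde f_ix\in R\mathbf B$. This proves the claim.

Elements of $R\cap A$ have integer constant terms. So for $b\in\mathbf B$, the classes of $\tilde e_ib$ and $\tilde f_ib$ are integer vectors of length at most $1$. They therefore lie in $\pm\mathbf B\cup\{0\}$. The remaining axiom follows from $(\tilde f_ib,b')=(b,\tilde e_ib')$ at $q=0$. ∎

## 4. The monomials are orthonormal at $q=0$

In (S2) choose $\theta_0=1$ and $\theta_i=(1-t_i^2)^{-1}$ for $i\ge1$. Put
$$J=\sum_{i\ge1}U^-f_i,\qquad \mathcal N=J^\perp=\bigcap_{i\ge1}\ker\partial_i .$$
By (S2) and (S3),
$$\dim\mathcal N_\mu=\dim(U^-/J)_\mu=\#\Big\{\mathbf c\in\mathcal M:\sum c_\beta\beta=\mu\Big\}.\tag{5}$$

**Lemma 3.** *$\mathcal N$ is a subalgebra containing $f_0$, and $\rho(\mathcal N)\subset U^-\otimes\mathcal N$. It is stable under all $e_i'$ and under the adjoint action of $U_{\mathfrak l}$. The form is a polarization of $\mathcal N$.*

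*Proof.* The Leibniz rule for $\partial_i$ shows that $\mathcal N$ is a subalgebra containing $f_0$. Since $J$ is a left ideal, (S2) gives $\rho(\mathcal N)\subset U^-\otimes\mathcal N$. In particular $e_i'\mathcal N\subset\mathcal N$.

Let $x\in\mathcal N$ be a weight vector, and let $i,j\ge1$. The Leibniz rule gives $\partial_j\big(f_ix-\mathbf q(\alpha_i,\operatorname{wt}x)xf_i\big)=0$, so $f_i\cdot x\in\mathcal N$. For all $y\in U^-$, induction on the length of a word gives
$$e_iy-ye_i=\frac{\partial_i(y)k_i-k_i^{-1}e_i'(y)}{t_i-t_i^{-1}}.$$
Taking $y=x$ yields
$$t_i^{-1}k_ie_i\cdot x=\theta_i\,e_i'(x).\tag{6}$$
Thus $e_i\cdot x\in\mathcal N$. For $y\in\mathcal N$ we have $(xf_i,y)=0$, so $(f_i\cdot x,y)=(f_ix,y)=\theta_i(x,e_i'y)$. By (6), this is (2). ∎

By (5), the weights of $\mathcal N$ have nonnegative coordinates. So for $x\in\mathcal N_\mu$ and $i\ge 1$,
$$\mu_{i+1}=0\Rightarrow e_i\cdot x=0,\qquad \mu_i=0\Rightarrow f_i\cdot x=0.\tag{7}$$
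Also, (2) gives
$$e_i\cdot x=0\ \Longrightarrow\ \|f_i\cdot x\|^2=\frac{1-\mathbf q(\alpha_i,\mu)^2}{1-t_i^2}\,\|x\|^2.\tag{8}$$

Grade $\mathcal N$ by the number of factors $f_0$, called the *degree*. Each graded piece is a finite-dimensional $U_{\mathfrak l}$-module. All $F_\beta$ lie in $\mathcal N$. They have degree one, except for the $F_{ij}$ with $i<j$ in type $\mathfrak b$.

**Lemma 4.** *In type $\mathfrak b$, $\|F_{ii}\|^2=1$. In types $\mathfrak c,\mathfrak d$, $\|F_\beta\|^2\sim1$, except that $\|F_{ii}\|^2\sim q^2$ in type $\mathfrak d$.*

*Proof.* We start from $\|f_0\|^2=1$. In each defining step $x\mapsto f_i\cdot x$ without division by $[2]$, we have $\mu_{i+1}=0$, so (8) applies. The factor is $1$, except for $1+q^2$ in the step $F_{11}\mapsto F_{12}$ of type $\mathfrak c$.

It remains to apply $f_i$ to $x=F_{i,i+1}$ in types $\mathfrak c,\mathfrak d$, when $(i+1,i+1)\in\Phi$. If $i=m$, the type is $\mathfrak d$ and $2\delta_m$ is not a weight, so (8) gives the factor $1+q^2$. If $i\ne m$, then by (5) $x$ is the middle vector of a three-dimensional simple $U_{t_i}(\mathfrak{sl}_2)$-module. So (2) gives the factor $t_i^{-1}[2]_{t_i}=1+t_i^{-2}$. Thus the factor is $1+q^{-2}$ in type $\mathfrak c$ and $1+q^2$ in type $\mathfrak d$. Now divide by $[2]^2\sim q^{-2}$. ∎

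By (5), the $F_\beta$ of degree one therefore form a basis of the degree-one part of $\mathcal N$. Let $\mathcal N_{<\beta}$ be the unital subalgebra generated by the $F_\gamma$ with $\gamma<\beta$.

**Lemma 5.** $\rho(F_\beta)\in1\otimes F_\beta+U^-\otimes\mathcal N_{<\beta}$.

*Proof.* If $F_\beta$ has degree one, Lemma 3 gives
$$\rho(F_\beta)=F_\beta\otimes1+\sum_\gamma a_{\beta\gamma}\otimes F_\gamma,$$
where $F_\gamma$ has degree one, $a_{\beta\gamma}\in U_{\mathfrak l}^-$ has weight $\beta-\gamma$, and $a_{\beta\beta}=1$. Weights of $U_{\mathfrak l}^-$ are sums of terms $\delta_{a+1}-\delta_a$, so only $\gamma\le\beta$ occur.

Now let $\beta=(i,j)$ with $i<j$ in type $\mathfrak b$. Write $x_l=F_{ll}$ and $a_{jl}=a_{(j,j),(l,l)}$. Split $\rho(x_j)=X+Y$, where $Y=\sum_{i<l\le j}a_{jl}\otimes x_l$. Both $X$ and $\rho(x_i)$ lie in the subalgebra $U^-\otimes\mathcal N_{<\beta}$, so their commutator does too.

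The left factors of $Y$ involve only $f_{i+1},f_{i+2},\dots$, and those of $\rho(x_i)$ involve only $f_0,\dots,f_{i-1}$. Hence they commute. All twisting scalars are $1$, because the weights concerned have disjoint supports. Therefore
$$Y\rho(x_i)-\rho(x_i)Y=[2]\sum_{h\le i<l\le j}a_{jl}a_{ih}\otimes F_{hl}.$$
The summand with $(h,l)=\beta$ is $1\otimes F_\beta$, and all others have $(h,l)<\beta$. ∎

**Lemma 6.** *Let $\beta_1,\dots,\beta_d,\gamma\in\Phi$, and suppose that no $\beta_s$ is $>\gamma$. Then for $y\in U^-$,*
$$(F_{\beta_1}\cdots F_{\beta_d},\,yF_\gamma)=\|F_\gamma\|^2\sum_{s:\,\beta_s=\gamma}\mathbf q(\gamma,\beta_{s+1}+\dots+\beta_d)^{-1}\,(F_{\beta_1}\cdots\widehat{F_{\beta_s}}\cdots F_{\beta_d},\,y),$$
*where the hat denotes omission.*

*Proof.* Expand $\rho(F_{\beta_1})\cdots\rho(F_{\beta_d})$ by Lemma 5 and pair with $y\otimes F_\gamma$. The right factors are words in root vectors whose indices are not $>\gamma$. The only such word of weight $\gamma$ is $F_\gamma$. Indeed, the only other candidates are $F_{ii}F_{jj}$ and $F_{jj}F_{ii}$, for $\gamma=(i,j)$ with $i<j$ in type $\mathfrak b$, and there $(j,j)>\gamma$.

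Since no $\beta_s$ exceeds $\gamma$, this word arises only when one factor with $\beta_s=\gamma$ contributes $1\otimes F_\gamma$ and every other factor $F_\beta$ contributes $F_\beta\otimes1$. Multiplying these terms gives the formula. ∎

**Proposition 7.** *The monomials $F^{(\mathbf c)}$ form an orthogonal basis of $\mathcal N$, and $\|F^{(\mathbf c)}\|^2\sim1$. They do not depend on the total order refining $\le$.*

*Proof.* Write $F^{\mathbf c}=\prod F_\beta^{c_\beta}$. Given $\mathbf c,\mathbf c'$ not both zero, let $\gamma$ be the last root occurring in either. By symmetry assume $c'_\gamma>0$. Lemma 6 shows that $(F^{\mathbf c},F^{\mathbf c'})=0$ if $c_\gamma=0$. Otherwise it removes one $F_\gamma$ from each side, with the factor $\|F_\gamma\|^2(1+\chi_\gamma+\dots+\chi_\gamma^{c_\gamma-1})$. By induction,
$$(F^{\mathbf c},F^{\mathbf c'})=\delta_{\mathbf c\mathbf c'}\prod_\beta\Big(\|F_\beta\|^{2c_\beta}\prod_{s=1}^{c_\beta}(1+\chi_\beta+\dots+\chi_\beta^{s-1})\Big).\tag{9}$$

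We still need $\|F_{ij}\|^2$ for $i<j$ in type $\mathfrak b$. With $x_i=F_{ii}$ and $t=t_i$, (1) gives
$$f_i\cdot x_i^2=x_{i+1}x_i+tx_ix_{i+1}=[2]F_{i,i+1}+(1+t)x_ix_{i+1}.$$
Taking norms by (8) and (9),
$$(1+t^2)(1+t^{-1})=[2]^2\|F_{i,i+1}\|^2+(1+t)^2 .$$
So $\|F_{i,i+1}\|^2=(t^{-1}-t)/[2]^2=(q^{-2}-q^2)/[2]^2\sim1$. For $j>i$, (1) and (7) give $F_{i,j+1}=f_j\cdot F_{ij}$. This step preserves the norm by (8), so $\|F_{ij}\|^2\sim1$.

The factor of $\beta$ in (9), with $p=c_\beta$, is now $\sim D_\beta(p)^2$. Both are $\sim\chi_\beta^{p(p-1)/2}$ in the first two rows of the table, $\sim1$ in the next three, and $\sim q^{2p}$ in the last. Hence $\|F^{(\mathbf c)}\|^2\sim1$. By (5) the monomials form a basis, and so the form on $\mathcal N$ is anisotropic.

Finally, two incomparable roots have the form $\beta=(i,l)$ and $\gamma=(j,h)$ with $i<j\le h<l$, so $\mathbf q(\beta,\gamma)=1$. By Lemma 6, all four inner products among $F_\beta F_\gamma$ and $F_\gamma F_\beta$ equal $\|F_\beta\|^2\|F_\gamma\|^2$. Their difference has norm zero, so $F_\beta F_\gamma=F_\gamma F_\beta$. Any two total orders refining $\le$ are related by swaps of adjacent incomparable elements. ∎

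## 5. Existence: proof of Theorem 1(a)

Let $U_R^-$ be the $R$-algebra generated by the $f_i$. It contains all monomials and is stable under the $e_i'$. The form is $R$-valued on it, since $\theta_i\in R$ and $(f_ix,y)=\theta_i(x,e_i'y)$. Each $\|F^{(\mathbf c)}\|^2$ lies in $R\cap(1+qA)$ and so is a unit of $R$. Expansion in the orthogonal basis therefore gives
$$\mathcal N\cap U_R^-=\bigoplus_{\mathbf c}RF^{(\mathbf c)}.$$
For $i\ge1$, the left side is stable under $f_i\cdot$ by definition and under $e_i\cdot$ by (6). By Proposition 2, the monomials give a crystal base $(L(\mathcal N),B(\mathcal N))$ of the $U_{\mathfrak l}$-module $\mathcal N$.

The form is nondegenerate on $\mathcal N$, so $U^-=\mathcal N\oplus J$. By induction on the length of words, multiplication $\mathcal N\otimes U_{\mathfrak l}^-\to U^-$ is onto. By (S3) and (5) it is bijective. Thus $P(\lambda)\cong\mathcal N\otimes V(\lambda)$, and by (1) this is an isomorphism of $U_{\mathfrak l}$-modules. Now (G1) and (G2) give the crystal base axioms for all $i\ge1$.

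The root $\beta_0$ comes first, so $f_0\mathcal N$ is spanned by the monomials with $c_{\beta_0}>0$. If $c_{\beta_0}=0$, then
$$(e_0'F^{(\mathbf c)},\mathcal N)=(F^{(\mathbf c)},f_0\mathcal N)=0,$$
so $e_0'F^{(\mathbf c)}=0$. Since $F_{\beta_0}^{(p)}=f_0^{(p)}$, the operator $\tilde f_0$ raises $c_{\beta_0}$ by one. Likewise $\tilde e_0$ lowers it by one, or gives zero if $c_{\beta_0}=0$. This proves (a). ∎

## 6. Connectedness and uniqueness

**Lemma 8.** *Let $(L,B)$ be a crystal base with connected crystal, in a module with finite-dimensional weight spaces. Suppose $L_\Lambda=Aw$ for some weight $\Lambda$, where the class $\bar w$ lies in $B$. Then:*

*(i) Under the Kashiwara operators, $w$ generates $L$, and every nonzero weight vector of $L/qL$ generates $L/qL$.*

*(ii) Every crystal lattice is a scalar multiple of $L$, and every crystal base is a scalar multiple of $(L,B)$.*

*Proof.* By connectedness $\bar w$ generates $L/qL$, so $w$ generates $L$ by Nakayama's lemma. Suppose $b\in B$ occurs in a weight vector $x\in L/qL$. Choose a product $X$ of Kashiwara operators with $Xb=\pm\bar w$. On the crystal, $X$ is injective wherever it is nonzero, so it kills all other elements of the same weight as $b$. Thus $Xx$ is a nonzero multiple of $\bar w$. This proves (i).

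Scale another crystal lattice $L'$ so that $L'_\Lambda=Aw$. Then $L\subset L'$. The kernel of $L/qL\to L'/qL'$ is graded, is stable under the operators, and does not contain $\bar w$. It is zero by (i). Comparing dimensions and using Nakayama's lemma gives $L=L'$. If $(L,B')$ is a crystal base, rescale by a rational number so that $\bar w\in B'$. Then $B\subset B'$ by connectedness, so $B=B'$. ∎

Taking $w=1\otimes v_\lambda$, we see that Theorem 1(c) follows from (b).

Call an $\mathfrak l$-crystal a *word crystal* if each component is isomorphic to some $B(\nu)$. By (G3), this means that each component is isomorphic to a component of the crystal of words. So tensor products of word crystals are word crystals.

Let $\mathfrak l'=\mathfrak{gl}(m-1|n)$ correspond to the letters $\ge2$ and the indices $i\ge2$. Deleting the letters $1$ from words shows that a word crystal for $\mathfrak l$ is also one for $\mathfrak l'$.

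**Lemma 9.** *$B(\mathcal N)$ is a word crystal.*

*Proof.* The polarization is anisotropic, and orthogonal complements of submodules are submodules. So $\mathcal N$ is an orthogonal direct sum of irreducible modules $M_s$. Its degree-one part is generated by the highest weight vector $f_0$, so it is $V((1))$, $V((2))$ or $V((1,1))$. This part generates the algebra $\mathcal N$, so $M_s\cong V(\nu_s)$ for some $\nu_s$, by (1) and (G1).

By (3), $L(\mathcal N)=\bigoplus_s L_s$ with $L_s=L(\mathcal N)\cap M_s$. By Lemma 8(ii) we may identify $L_s$ with $L(\nu_s)$.

Let $C$ be a component of $B(\mathcal N)$. Take $b\in C$ of maximal weight, and write $b=\sum b_s$ with $b_s\in L_s/qL_s$. If $b_s\ne0$, the projection $\mathbb QC\to L_s/qL_s$ is onto by Lemma 8(i). The highest weight of $V(\nu_s)$ then occurs in $C$, so it equals $\operatorname{wt}b$ by maximality. Thus all these $\nu_s$ equal one partition $\nu$, and each $b_s$ is a multiple of $\bar v_\nu$. The resulting diagonal embedding of $L(\nu)/qL(\nu)$, with $\bar v_\nu\mapsto b$, commutes with the Kashiwara operators. It carries $B(\nu)$ onto $C$. ∎

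Call an element of a word crystal *top* if the multiplicity of the smallest letter in its weight is maximal on its component. The smallest letter is $1$ for $\mathfrak l$ and $2$ for $\mathfrak l'$. In both cases it is $\le m$, so a tableau is top exactly when its first row contains only that letter.

**Lemma 10.** *If $b_1\otimes b_2$ is top in a tensor product of word crystals, then $b_1$ is top.*

*Proof.* By (G3), the tableau of $b_1\otimes b_2$ arises from that of $b_1$ by column insertions. By the row condition, an entry bumped from the top of a column lands at the top of the next column. So every letter in the first row of the tableau of $b_1$ stays in the first row. ∎

**Lemma 11.** *In types $\mathfrak b$ and $\mathfrak c$, $\ \tilde e_1^{\,p}F_{12}^{(p)}\sim f_0^{(rp)}$.*

*Proof.* Put $y=F_{12}$ and $z=f_0^r$. By the definitions and (1), $e_1\cdot y=\kappa z$, where $\kappa=(q^{-2}-1)/[2]$ in type $\mathfrak b$ and $\kappa=[2]$ in type $\mathfrak c$. In both cases $\kappa\sim q^{-1}$. Also $e_1\cdot z=0$, $k_1\cdot y=y$ and $k_1\cdot z=v^2z$. Summing over the orders in which $e_1$ acts on the $p$ factors gives
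$$e_1^p\cdot y^p=\kappa^p\sum_{\sigma\in S_p}v^{-2\operatorname{inv}\sigma}z^p\sim q^{-p}v^{-p(p-1)}z^p .$$
The vector $y^p$ has weight $p\delta_1+p\delta_2$, so $y^p=\sum_{s\le p}u_s^{[s]}$ with $e_1\cdot u_s=0$. Here $u_p=\tilde e_1^{\,p}y^p$, and
$$e_1^p\cdot y^p=[p+1]_v\cdots[2p]_v\,u_p\sim v^{-p(3p-1)/2}u_p .$$
Compare the two expressions and divide by $[p]_v!$. This gives $\tilde e_1^{\,p}F_{12}^{(p)}\sim q^{rp^2-p}f_0^{rp}\sim f_0^{(rp)}$. ∎

**Proof of Theorem 1(b).** The $\mathfrak l$-operators preserve the degree of the monomial factor, $\tilde e_0$ lowers it, and $1\otimes B(\lambda)$ is connected. So it suffices to show that every $\mathfrak l$-component of positive degree contains an element with $c_{\beta_0}>0$.

In such a component, choose $b=F^{(\mathbf c)}\otimes T$ whose weight $\mu$ has $(\mu_1,\mu_2)$ lexicographically maximal. Then $b$ is top for both $\mathfrak l$ and $\mathfrak l'$. By Lemmas 9 and 10, $F^{(\mathbf c)}$ is top for $\mathfrak l$. Hence $\tilde e_1F^{(\mathbf c)}=0$ in the crystal, and the coefficient $p$ of $\delta_1$ in the weight of $F^{(\mathbf c)}$ is positive. If $F_{11}$ occurs in $F^{(\mathbf c)}$ we are done, so assume that it does not.

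Let $S$ be the span of the monomials with exactly $p$ factors, all of the form $F_{1j}$ with $j\ge2$. Let $\mathcal N'$ be the span of the monomials not involving the index $1$. Both are $\mathfrak l'$-submodules:

- $\mathcal N'$ is the sum of the weight spaces $\mathcal N_\nu$ with $\nu_1=0$.
- Let $E$ be the sum of the $\mathcal N_\nu$ with $\nu_1=p$ and $\sum_a\nu_a=2p$. In type $\mathfrak d$ we have $S=E$. In types $\mathfrak b,\mathfrak c$ we have $S=E\cap(f_0\mathcal N)^\perp$, and $f_0\mathcal N$ is an $\mathfrak l'$-submodule by (1) and (7).

Order $\Phi$ lexicographically, as Proposition 7 allows. Multiplication $S\otimes\mathcal N'\to\mathcal N$ is $\mathfrak l'$-linear and sends pairs of monomials injectively to monomials. So, as an element of an $\mathfrak l'$-crystal, $b=s\otimes(x\otimes T)$, where $F^{(\mathbf c)}=sx$ with monomials $s\in S$ and $x\in\mathcal N'$. By Lemma 10, $s$ is top for $\mathfrak l'$.

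The monomial $F_{12}^{(p)}\in S$ has $\mathfrak l'$-weight $p\delta_2$, so its component is the crystal of one-row tableaux of length $p$. These tableaux are as numerous as the monomials of $S$: both correspond to $p$-element multisets in $\{2,\dots,m+n\}$ with no letter $>m$ repeated. So this component contains every monomial of $S$. Its only top element is $F_{12}^{(p)}$, and hence $s=F_{12}^{(p)}$. In type $\mathfrak d$ this says $c_{\beta_0}=p>0$, as required.

In types $\mathfrak b,\mathfrak c$ we reach a contradiction. Since $\tilde e_1$ kills $F_{12}^{(p)}x$ in the crystal, the coefficient of $\delta_2$ in its weight is at most $p$. Thus the weight of $x$ involves neither $\delta_1$ nor $\delta_2$. By (1) and (7), right multiplication by $x$ commutes with $e_1,f_1,k_1$, and hence with $\tilde e_1$. Lemma 11 now gives
$$\tilde e_1^{\,p}F^{(\mathbf c)}\sim f_0^{(rp)}x .$$
The right side is a monomial, so it is nonzero modulo $q$. This contradicts $\tilde e_1F^{(\mathbf c)}=0$ in the crystal. So $F_{11}$ occurs in $F^{(\mathbf c)}$. This proves (b), and with it Theorem 1. ∎
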